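# On category $\mathcal O$ for a quiver variety, via parabolic induction

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give a short proof of Webster's description of category $\mathcal O$ for a quantized Nakajima quiver variety in terms of a steadied quotient of a weighted KLR algebra. A single argument treats tensor product actions, cyclic quivers, and indeed every weighted quiver with no loop of weight zero. We find the simple objects by induction on the size of the gauge group and its representation, without counting them. Their Ext algebra is then computed by the acyclicity lemma of commutative algebra.

## 1. Introduction

Our goal is a direct and uniform proof of the main theorem of [Web]. That theorem describes a geometric object, the category $\mathcal O$ of Braden, Licata, Proudfoot and Webster [BLPW] for a quiver variety, by an algebra of diagrams.

Category $\mathcal O$ depends on a Hamiltonian action of $\mathbb T=\mathbb C^*$, given by a weight $\vartheta_e$ on each edge of the quiver $\Gamma$ and of its framing. It has a geometric version $\mathcal O_g$, which generates a dg-category $D_{\mathcal O_g}$, and an algebraic version $\mathcal O_a$. The two are equivalent for a generic period, meaning one where localization holds. The same weights define a graded algebra $T^\vartheta$, the steadied quotient of the reduced weighted KLR algebra [WebW]. Two cases are treated in [Web]:

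- Case 1: $\Gamma$ has no loops and only framing edges have non-zero weight. Here $T^\vartheta$ is a weight space of the **tensor product algebra** $T^{\underline{\boldsymbol\lambda}}$ of [WebK].
- Case 2: $\Gamma$ is a cycle of non-zero total weight. Here $T^\vartheta$ is the **Fock space algebra** of [WebR].

In neither case is there a loop of weight zero, and this is the only property we'll use.

**Theorem A.** *Assume that no loop of $\Gamma$ has weight zero and that the period is integral. Then $D_{\mathcal O_g}$ is quasi-equivalent to the category of perfect dg-modules over $T^\vartheta$, taken with zero differential. Thus $\mathcal O_g$, and $\mathcal O_a$ for a generic integral period, is the heart of a $t$-structure on these dg-modules. In Case 2, for generic $\vartheta$ as in [Web], this heart is a block of category $\mathcal O$ for a cyclotomic Cherednik algebra.*

**Theorem A′.** *The algebra $T^\vartheta$ is graded Morita equivalent to a non-negatively graded algebra $\mathring T$ with semi-simple degree zero part. The graded lift of $\mathcal O_g$ is equivalent to the category of linear complexes of projective $\mathring T$-modules, with simples going to indecomposable projectives.*

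The center of the proof in [Web] is a statement called $(\dagger)$: before reduction, every relevant simple D-module is a summand of an explicit pushforward, and the unstable ones come from "unsteady" pushforwards. It is proved by counting. Case 1 uses an unpublished theorem of Baranovsky and Ginzburg on characteristic cycles, together with results of Kashiwara–Saito, Li and Losev. Case 2 uses a separate classification of Kirwan–Ness strata by multipartitions and multisegments. The later paper [WebKD] quotes $(\dagger)$ from [Web].

For trivial $\mathbb T$, the first half of $(\dagger)$ is a conjecture of Lusztig. Hennecart [Hen] gave another proof in finite and affine type, and a proof for all loop-free quivers is announced in [FLX].

We use none of these results. They are replaced by three observations:

- A simple unstable module occurs in a parabolically induced one. To see this, we look at one extremal representation of the group occurring in it (§2.3).
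- For a quiver, a simple module with finite multiplicities is unstable for one of two opposite stability conditions (§§2.4, 3.1). Together with the first point, this gives $(\dagger)$ by induction.
- The passage to the steadied quotient is performed by a complex of free $H_G^\bullet$-modules whose length is the rank of $G$. Smoothness of the quiver variety makes its homology finite dimensional, so it is a resolution (§4).

The last point also supplies a step taken without argument in [Web, §2.4]. For a general idempotent ideal, the dg-quotient is not the derived category of the quotient ring.

These ideas have antecedents. The first adapts the zonotope argument of Špenko–Van den Bergh [SVdB] and Halpern-Leistner–Sam [HLS] to D-modules, in the spirit of Vogan's lowest $K$-types [Vog79]. The closest earlier results for D-modules are those of McGerty–Nevins [MN] and Gunningham [Gun]. The second was suggested by Vogan's work on associated varieties [Vog91] and by the behavior of finite dimensional modules under long wall-crossing in Bezrukavnikov–Losev [BL]. The complex in the third lifts the Harder–Narasimhan recursion [Rei], using the shuffle lemma as in [KL]. Related resolutions over KLR algebras appear in [CRI].

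Besides classical theorems, we rely on the foundations of quantum Hamiltonian reduction, and on the basis theorem and convolution description of weighted KLR algebras. These are stated in §4. The algebraic comparisons of $T^\vartheta$ with tensor products and Cherednik algebras are quoted in §5 from the same sources as in [Web]. We do not discuss twisting and shuffling functors.

## 2. Induction and restriction

### 2.1. Equivariant modules

In this section, $G$ is any connected reductive group acting linearly on a vector space $E$. Let $\mathfrak D$ be the ring of differential operators on $E$, and let $\mu$ be the moment map on $T^*E$. The group acts on functions by $(gf)(z)=f(g^{-1}z)$.

Fix a maximal torus $H$. A **cocharacter** will mean any $\varpi\in\mathfrak h_{\mathbb R}$. A subscript $\varpi$ denotes the part of a representation of non-negative weight, and a superscript denotes the part of weight zero. Similarly, $G_\varpi$ is the associated parabolic and $G^\varpi$ its Levi.

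Fix a character $c$ of $\mathfrak g$, the **twist**. A **module** is a strongly $(G,c)$-equivariant $\mathfrak D$-module. In particular, it is a rational representation of $G$, and its $\mathfrak D$-submodules are $G$-stable. Modules form the heart of the dg-category $D(E/G)$ of twisted D-modules on the quotient stack; see [DG] for this formalism. A complex is **coherent** if its total cohomology is finitely generated.

For an irreducible representation $U$, let $M_U=\operatorname{Hom}_G(U,M)$. This functor on $D(E/G)$ is corepresented by
$$P_U=\mathfrak D\otimes^L_{\mathfrak g}U,$$
a coherent complex in degrees $\le0$.

**Definition 2.1.** Let $\theta$ be a character of $G$. A set $\Sigma$ of irreducible representations is **$\theta$-unstable** if for every irreducible $U$, we have $U\otimes\theta^n\notin\Sigma$ for $n\gg0$. A module $M$ is **$\theta$-unstable** if $\{U\mid M_U\ne0\}$ is, and **admissible** if every $M_U$ is finite dimensional.

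We can compute the singular support $SS(M)$ with either the order filtration or the Bernstein filtration, and we'll use both.

**Lemma 2.2.** *Let $M$ be a finitely generated module.*

1. *For either filtration, $M$ is $\theta$-unstable if and only if all semi-invariants of weight $\theta^n$ with $n>0$ vanish on $SS(M)$.*
2. *If $M$ is admissible, then it is holonomic.*

*Proof.* Choose a $G$-stable good filtration, so that $M\cong\operatorname{gr}M$ as representations.

(1) If $M$ is $\theta$-unstable, such a semi-invariant acts nilpotently on each vector of $\operatorname{gr}M$. Conversely, $\bigoplus_{n\ge0}(\operatorname{gr}M)_{U\otimes\theta^n}$ is a finite module over the finitely generated ring of semi-invariants. It vanishes for large $n$ if the generators of positive weight act nilpotently.

(2) Use the Bernstein filtration. Homogeneous invariants of positive degree act nilpotently on each finite dimensional graded space $(\operatorname{gr}M)_U$. Hence $SS(M)$ lies in the intersection of $\mu^{-1}(0)$ with the null cone. By Hilbert–Mumford, this is a finite union of sets $G\cdot(\mu^{-1}(0)\cap Y)$, where $Y$ is the positive weight space of a cocharacter. Since $Y$ is isotropic, the symplectic form pulls back to zero on the smooth locus of $G\times(\mu^{-1}(0)\cap Y)$. These sets therefore have dimension at most $\dim E$. ∎

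### 2.2. The two functors

For a cocharacter $\varpi$, consider
$$E^\varpi/G^\varpi\xleftarrow{\ q\ }E_\varpi/G_\varpi\xrightarrow{\ p\ }E/G,\qquad \operatorname{Ind}_\varpi=p_*q^*,\qquad \operatorname{Res}_\varpi=q_*p^!.$$
Since $p$ is proper and $q$ is smooth, $\operatorname{Ind}_\varpi$ preserves coherence and is left adjoint to $\operatorname{Res}_\varpi$. Both functors preserve bounded holonomic complexes. Base change gives
$$\operatorname{Ind}_\varpi\circ\operatorname{Ind}_\gamma\cong\operatorname{Ind}_{k\varpi+\gamma}\qquad(k\gg0),\tag{2.1}$$
where $\operatorname{Ind}_\gamma$ on the left is taken for $(G^\varpi,E^\varpi)$.

For coherent $N$, the estimate for proper direct images [Kas] gives, in the order filtration,
$$SS(\operatorname{Ind}_\varpi N)\subset G\cdot(T^*E)_\varpi.\tag{2.2}$$
Functions of positive weight vanish on $(T^*E)_\varpi$. Thus *the cohomology of $\operatorname{Ind}_\varpi N$ is $\theta$-unstable whenever $\langle\theta,\varpi\rangle>0$.*

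We can calculate $\operatorname{Res}_\varpi$ from multiplicity spaces. Choose a Borel $H\subset B\subset G_\varpi$, and let $\rho$ be half the sum of its roots. For $x\in\rho+X^*(H)$, let $U(x)$ be the irreducible representation of $G$ with infinitesimal character $x$, or $0$ if $x$ is singular. By Kostant's theorem [Kos], the functor $R\!\operatorname{Hom}_B(\mathbb C_{x-\rho},M)$ is a shift of $M_{U(x)}$.

Let $A\subset E\oplus E^*\subset\mathfrak D$ be the span of the linear elements of positive $\varpi$-weight. These commute, so we can form the Koszul complex $\operatorname{Hom}(\bigwedge^\bullet A,M)$ and set
$$F_x(M)=R\!\operatorname{Hom}_B\big(\mathbb C_{x-\rho},\operatorname{Hom}(\textstyle\bigwedge^\bullet A,M)\big).$$
For a subset $S$ of a weight basis of $A$, let $\beta_S$ be the sum of its weights.

**Lemma 2.3.**

1. *The functor $F_x$ has a finite filtration whose pieces are shifts of the functors $M\mapsto M_{U(x+\beta_S)}$, one for each $S$. The piece for $S=\emptyset$ is a quotient of $F_x$.*
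2. *Up to shift, $F_x(M)\cong R\!\operatorname{Hom}_B(\mathbb C_{x-\rho+\delta},\operatorname{Res}_\varpi M)$ for a fixed character $\delta$, with $B$ acting on $\operatorname{Res}_\varpi M$ through $G^\varpi$.*

*Proof.* For (1), filter by Koszul degree and then by $B$-stable flags in $\bigwedge^kA$.

For (2), note that $A$ is spanned by the linear equations of $E_\varpi$ and the constant vector fields along the fibers of $E_\varpi\to E^\varpi$. The Koszul complex of the former computes pullback to $E_\varpi$. That of the latter is the relative de Rham complex. So, up to a shift and a determinant character, our complex computes the image of $M$ in $D(E^\varpi/G_\varpi)$. Pullback identifies $D(E^\varpi/G^\varpi)$ with this category, because the kernel of $G_\varpi\to G^\varpi$ is unipotent. ∎

**Corollary 2.4.** *For a module $M$, the irreducible representation of $G^\varpi$ with highest weight $y$ has multiplicity at most $\sum_S\dim M_{U(y+\rho-\delta+\beta_S)}$ in the cohomology of $\operatorname{Res}_\varpi M$. In particular, $\operatorname{Res}_\varpi$ preserves admissibility.*

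*Proof.* As a complex of representations of the reductive group $G^\varpi$, the object $\operatorname{Res}_\varpi M$ is the sum of its shifted cohomology groups. Its highest weight vectors of weight $y$ thus form a summand of the cohomology of $F_{y+\rho-\delta}(M)$. Now use Lemma 2.3(1). ∎

### 2.3. Unstable modules

We'll use the next proposition both to find simple modules and to calculate Ext groups after reduction.

**Proposition 2.5.** *Let $\Sigma$ be a non-empty $\theta$-unstable set. Then there are $U\in\Sigma$, a cocharacter $\varpi$ with $\langle\theta,\varpi\rangle>0$, and an exact triangle*
$$P'\to P_U\to\operatorname{Ind}_\varpi J,$$
*where $J$ is coherent and $P'$ is a finite iterated extension of shifts of objects $P_{U'}$ with $U'\notin\Sigma$.*

*Proof.* Identify $\mathfrak h_{\mathbb R}$ with its dual by a Weyl invariant inner product. Let $\beta_1,\dots,\beta_d$ be the weights of $E\oplus E^*$, with multiplicity. Let $h(t)$ be the distance from $t\theta$ to the closed set
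$$\Big\{x+\sum_i c_i\beta_i\ \Big|\ U(x)\in\Sigma,\ 0\le c_i\le1\Big\}.$$
The points of $\rho+X^*(H)$ within a fixed distance of $n\theta$ are the translates by $n\theta$ of a fixed finite set. Instability of $\Sigma$ therefore gives $h(n)\to\infty$. Since $h$ is Lipschitz, there is a real $t$ with $h'(t)>0$. Write
$$t\theta=x+\sum_i c_i\beta_i+\varpi,\qquad|\varpi|=h(t).$$
The inequality $h(t+\epsilon)\le|\varpi+\epsilon\theta|$ shows that $\langle\theta,\varpi\rangle>0$.

In any such minimizing expression, $c_i=1$ whenever $\langle\beta_i,\varpi\rangle>0$, since otherwise we could shorten $\varpi$ by increasing $c_i$. It follows that
$$U(x+\beta_S)\notin\Sigma\qquad\text{for all }S\ne\emptyset.$$
Indeed, if this failed, we could replace $x$ by $x+\beta_S$ and set $c_i=0$ for $i\in S$, obtaining a minimizing expression with the same $\varpi$.

Put $U=U(x)$. On $D(E^\varpi/G^\varpi)$, each functor $R\!\operatorname{Hom}_B(\mathbb C_y,-)$ is a sum of shifts of multiplicity functors. The sum is finite, by the Hochschild–Serre spectral sequence and Kostant's theorem for $G^\varpi$. So by Lemma 2.3(2) and adjunction, $F_x$ is corepresented by the induction of a coherent complex. Applying Yoneda's lemma to the filtration of Lemma 2.3(1), and shifting, gives the triangle. ∎

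A **constituent** of a bounded holonomic complex is a composition factor of its cohomology.

**Corollary 2.6.** *Let $M$ be a simple holonomic $\theta$-unstable module. Then $M$ is a constituent of $\operatorname{Ind}_\varpi N$, for some $\varpi$ with $\langle\theta,\varpi\rangle>0$ and some constituent $N$ of $\operatorname{Res}_\varpi M$.*

*Proof.* Take $\Sigma=\{U\mid M_U\neq0\}$. There is a map $P_U\to M$ which is non-zero on $H^0$. Since $\operatorname{Ext}^\bullet(P',M)=0$, it factors through $\operatorname{Ind}_\varpi J$, and hence through the counit $\operatorname{Ind}_\varpi\operatorname{Res}_\varpi M\to M$. So $M$ is a constituent of $\operatorname{Ind}_\varpi\operatorname{Res}_\varpi M$. Now filter $\operatorname{Res}_\varpi M$ by shifts of its constituents. ∎

### 2.4. Opposite stability conditions

**Lemma 2.7.** *Suppose that some simple admissible module $M$ is neither $\theta$-unstable nor $\theta^{-1}$-unstable. Then there is a point $z\in T^*E$ whose orbit is closed in the $\theta$-semistable locus, and whose stabilizer $K$ satisfies*
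$$\dim E^K\le\dim\mathfrak g^K-\dim\mathfrak k^K.$$

*Proof.* Use the Bernstein filtration. There are a component $\Lambda$ of $SS(M)$ and a semi-invariant $f$ of weight $\theta^d$, with $d>0$, which is non-zero on $\Lambda$. We claim that every invariant function on $\{f\ne0\}$ is constant on $\Lambda_f=\Lambda\cap\{f\neq0\}$.

Suppose not. Replacing $f$ by a power, we find $g$ of the same weight with $g/f$ non-constant on $\Lambda_f$. The products $f^jg^{k-j}$ show that the semi-invariants of weight $\theta^{kd}$ span a space of dimension at least $k+1$ on $\Lambda$. Choose $k+1$ homogeneous ones which are independent on $\Lambda$, and lift them to semi-invariants in $\mathfrak D$.

A non-trivial linear combination of these lifts has principal symbol non-zero on $\Lambda$. It therefore kills no non-zero vector of $M$, because any such vector generates $M$. Applying the lifts to a highest weight vector, we obtain
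$$M_{U\otimes\theta^{-n}}\ne0\ \Longrightarrow\ \dim M_{U\otimes\theta^{kd-n}}\ge k+1.$$
For some $U$, the left side holds for arbitrarily large $n$. If we take $k=\lfloor n/d\rfloor$, the right side involves only finitely many representations. This contradicts admissibility and proves the claim.

Now choose a closed orbit $Gz$ in $\Lambda_f$. It is closed in the semistable locus, and its stabilizer $K$ is reductive. Let $Y$ be the orthogonal of $(\mathfrak gz)^K$ in the symplectic space $(T^*E)^K$. For $\eta\in Y$, the covector $\omega(\eta,-)$ is $K$-invariant and conormal to $Gz$, so it defines an invariant section of the conormal bundle. Since $G$ is reductive, this lifts to an invariant function $\phi_\eta$ on $\{f\ne0\}$ with
$$\phi_\eta(z)=0,\qquad d\phi_\eta(z)=\omega(\eta,-).$$

By the claim, the functions $\phi_\eta$ vanish on $\Lambda_f$. So do their Poisson brackets, since $\Lambda$ is involutive [Gab]. Evaluating at $z$, we see that $Y$ is isotropic. Hence
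$$2\dim E^K-\dim(\mathfrak g/\mathfrak k)^K=\dim Y\le\dim E^K.\qquad∎$$

## 3. Quiver varieties: the simple objects

Call a cocharacter $\gamma$ **generic** if $E^\gamma=0$ and $G^\gamma$ is a torus. For trivial twist, let $L_\gamma$ be the self-dual shift of $\operatorname{Ind}_\gamma\mathbb C$. This is the pushforward of the structure sheaf along $G\times_{G_\gamma}E_\gamma\to E$. By the decomposition theorem, it is a sum of shifts of its constituents.

### 3.1. The case of $\mathbb T$ trivial

In this subsection, $E=E_{\mathbf v}$ is the representation space of a quiver without loops or framing, $G=G_{\mathbf v}=\prod_iGL(v_i)$, and the twist is trivial. We discard the vertices with $v_i=0$.

Let $Z\subset G$ be the torus of elements that are scalar on each connected component of the quiver. Choose a character $\theta=\prod_i\det_i^{\theta_i}$ which is trivial on $Z$ and otherwise generic. This means that if $0\le\mathbf u\le\mathbf v$ is supported on one component and $\sum\theta_iu_i=0$, then $\mathbf u$ is proportional to $\mathbf v$ on that component. In particular, $\theta_i\ne0$ unless $i$ is isolated.

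Let $m_i$ be the sum, over all edges at $i$, of the dimension at the other end.

**Lemma 3.1.** *If $0<m_i<2v_i$ for some vertex $i$, then every simple holonomic module $M$ is $\theta$-unstable or $\theta^{-1}$-unstable.*

The proof is the geometric form of the $\mathfrak{sl}_2$ commutation relation; compare [Zhe].

*Proof.* Put $n=v_i$ and $m=m_i$. By symmetry, assume $\theta_i>0$. A partial Fourier transform changes the underlying representation of a module only by a character, so we may assume that $i$ is a source. The edges at $i$ then give a map $\mathbb C^n\to\mathbb C^m$.

Suppose this map is nowhere injective on the support of $M$. Then each point of $SS(M)$, for the order filtration, has a one-dimensional subrepresentation at $i$. Thus $M$ is $\theta$-unstable.

Otherwise, the restriction of $M$ to the injective locus descends to a simple D-module $\bar M$ on $\operatorname{Gr}(n,m)$, with the remaining edges as parameters. Consider
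$$\operatorname{Gr}(n-1,m)\xleftarrow{\ a\ }\operatorname{Fl}(n-1,n;m)\xrightarrow{\ b\ }\operatorname{Gr}(n,m).$$
The kernel of $b_*a^*a_*b^*$ is the pushforward of the constant sheaf from the smooth projective variety
$$X=\{(V,V',V'')\mid V''\subset V\cap V'\},\qquad \dim V=\dim V'=n,\quad\dim V''=n-1,$$
to $\operatorname{Gr}(n,m)^2$. This map is an embedding away from the diagonal $\Delta$, and a $\mathbb P^{n-1}$-bundle over it. Also $\dim X=\dim\Delta+m-1$. In the perverse normalization, the stalk on $\Delta$ is thus non-zero in degree
$$2(n-1)-\dim X\ge-\dim\Delta.$$
An intersection complex with larger support has no stalk there in this degree. By the decomposition theorem, a shifted constant sheaf on $\Delta$ is a summand of the kernel. So $\bar M$ is a summand of a shift of $b_*a^*(a_*b^*\bar M)$.

Let $\varpi$ have weights $(0,\dots,0,-1)$ at $i$ and $0$ elsewhere. Over the injective locus, $\operatorname{Ind}_\varpi$ is $b_*a^*$. Hence $M$ is a constituent of $\operatorname{Ind}_\varpi N$, where $N$ is any holonomic extension of $a_*b^*\bar M$ to $E^\varpi/G^\varpi$. Since $\langle\theta,\varpi\rangle<0$, it is $\theta^{-1}$-unstable by (2.2). ∎

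**Proposition 3.2.** *If $E\ne0$, every simple admissible module is $\theta$-unstable or $\theta^{-1}$-unstable.*

*Proof.* Suppose not, and take $z$ from Lemma 2.7. By [Kin], it is a representation $\bigoplus_aR_a\otimes\mathbb C^{k_a}$ of the doubled quiver, with the $R_a$ stable and distinct, and $K=\prod_aGL(k_a)$. Each $\mathbf u_a=\dim R_a$ is supported on one component and is proportional to $\mathbf v$ there. In terms of the Tits form $\tau(\mathbf u)=\dim G_{\mathbf u}-\dim E_{\mathbf u}$, the inequality of Lemma 2.7 reads
$$\sum_a\big(\tau(\mathbf u_a)-1\big)\ge0.$$

Isolated vertices contribute zero to this sum, and some component has an edge. So $\tau(\mathbf u_a)>0$ for some $\mathbf u_a$ supported on a component with an edge. By proportionality, $\sum_i v_i(2v_i-m_i)>0$ on that component. Now Lemma 3.1 gives a contradiction. ∎

**Theorem 3.3.** *Every simple admissible module is a constituent of $L_\gamma$ for a generic cocharacter $\gamma$.*

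*Proof.* We induct on $\dim G+\dim E$, over all quivers without loops. If $E=0$, the only simple module is $\mathbb C$, and the result is clear.

Otherwise, Proposition 3.2 and Corollaries 2.4 and 2.6 show that our module is a constituent of $\operatorname{Ind}_\varpi N$, with $N$ simple and admissible and $\langle\theta,\varpi\rangle\ne0$. The pair $(G^\varpi,E^\varpi)$ comes from a disjoint union of copies of our quiver, one for each eigenvalue of $\varpi$. It is strictly smaller than $(G,E)$, since $\varpi$ is not a cocharacter of $Z$. So $N$ is a summand of a shift of some $L_\gamma$ for this pair, and (2.1) completes the proof. ∎

### 3.2. Arbitrary weights

From now on, $\Gamma$ is a finite quiver with dimension vector $\mathbf v$ and framing $\mathbf w$. Add a vertex $\infty$ of dimension $1$, with $w_i$ edges $i\to\infty$. Let $E$ be the representation space of the resulting quiver, and let $G=\prod_{i\ne\infty}GL(v_i)$.

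The torus $\mathbb T$ scales the edge $e$ with weight $\vartheta_e\in\mathbb Z$, and no loop has weight zero. Up to conjugation and rescaling, the actions in Cases 1 and 2 have this form. Let $\xi\in\mathfrak D$ be the vector field generating the action on functions. An integral twist can be absorbed into the $G$-action, so we take the twist for $G$ to be zero.

**Definition 3.4.** Let $p\mathcal O$ be the category of finitely generated modules on which $\xi$ is locally finite, and such that on each $M_U$, the generalized eigenspaces of $\xi$ are finite dimensional and its eigenvalues have real part bounded above. Let $D_{p\mathcal O}$ consist of the bounded complexes with cohomology in $p\mathcal O$.

For a finitely generated module on which $\xi$ is locally finite, consider the condition:

$(*)$ All homogeneous $G$-invariants of positive degree and non-negative $\mathbb T$-weight vanish on $SS(M)$.

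As in Lemma 2.2, condition $(*)$ for either filtration implies $M\in p\mathcal O$, and $M\in p\mathcal O$ implies $(*)$ for the Bernstein filtration. Thus our category is the category $p\mathcal O_g$ of [Web].

Let $\tilde G=G\times\mathbb T$, and let $\nu$ be the projection to $\mathbb T$. Each object of $p\mathcal O$ has a finite filtration with subquotients generated by eigenvectors of $\xi$. These subquotients are modules for $\tilde G$, with a twist vanishing on $\mathfrak g$. A finitely generated module of this kind lies in $p\mathcal O$ exactly when it is $\tilde G$-admissible and $\nu$-unstable. In particular, the objects of $p\mathcal O$ are holonomic.

A **lift** is a cocharacter $\gamma$ of $\tilde G$ with $\langle\nu,\gamma\rangle=1$. For a generic lift, we have $L_\gamma\in D_{p\mathcal O}$ by (2.2) and $(*)$.

We draw a lift as a **loading**: for each eigenvalue of $\gamma$ on $\mathbb C^{v_i}$, place a point labeled $i$ at its negative on the real line. Each edge $e$ adds a **ghost** at $b-\vartheta_e$ for every point $b$ labeled by its head, and each framing edge adds a **red point** at $-\vartheta_e$. This fixes our sign convention for $\vartheta$. A small perturbation removes accidental coincidences without changing $L_\gamma$.

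A loading is **$j$-split** if some $j$ of its points, with their ghosts, lie to the left of all other points, ghosts and red points. It is **unsteady** if it is $j$-split for some $j\ge1$. In that case, (2.1) shows that $L_\gamma$ is induced from the cocharacter which is $1$ on those $j$ points and $0$ on the others. So its cohomology is $\det$-unstable.

**Theorem 3.5.**

1. *Every simple object of $p\mathcal O$ is a constituent of $L_\gamma$ for a generic lift $\gamma$.*
2. *Let $M\in D_{p\mathcal O}$, and let $\varpi$ be a cocharacter of $G$ with $\langle\det,\varpi\rangle>0$. Then $\operatorname{Ind}_\varpi\operatorname{Res}_\varpi M$ is a finite iterated extension of shifted summands of objects $L_\gamma$ with $\gamma$ unsteady.*

*Proof.* (1) Apply Corollaries 2.4 and 2.6 to $\tilde G$ and $\nu$. Our simple is a constituent of $\operatorname{Ind}_\varpi N$, where $\varpi$ is a lift and $N$ is simple and $\tilde G^\varpi$-admissible. Since $\varpi$ acts trivially on $E^\varpi$, strong equivariance makes it act on $N$ by a scalar. So $N$ is already admissible for $G^\varpi$, and its twist for this group is trivial.

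The space $E^\varpi$ belongs to a quiver whose vertices are $\infty$ and the eigenspaces of $\varpi$ on the $\mathbb C^{v_i}$. An edge lying over $e$ shifts the eigenvalue by $-\vartheta_e$, so this quiver has no loops. Restoring the factor $GL(1)$ at $\infty$ only multiplies the group by a torus acting trivially. Thus Theorem 3.3 applies, and $N$ is a summand of a shift of some $L_\gamma$. By (2.1), our simple is a constituent of $L_{\varpi+\gamma/k}$ for $k\gg0$.

(2) Corollary 2.4 for $\tilde G$, applied to the constituents of $M$, shows that $\operatorname{Res}_\varpi M$ lies in $D_{p\mathcal O}$ for $(G^\varpi,E^\varpi)$. This pair comes from a disjoint union of copies of $\Gamma$, with the framing attached to the copy for eigenvalue zero, so (1) applies to it. Hence $\operatorname{Ind}_\varpi\operatorname{Res}_\varpi M$ is built from summands of objects $L_{\gamma+k\varpi}$ with $k\gg0$. These loadings are unsteady, because $\varpi$ has a positive eigenvalue. ∎

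Combined with Corollary 2.6, this proves $(\dagger)$.

## 4. Quiver varieties: the Ext algebra

### 4.1. Reduction

Let $\mathfrak M=\mu^{-1}(0)/\!\!/_{\det}G$ be the quiver variety, with the conical action given by scaling $T^*E$. It is smooth, since $G$ acts freely on the semistable locus. Let $\mathcal D$ be its quantization. By a $\mathcal D$-module we mean a good one which is equivariant for the conical action. The category $\mathcal O_g$ consists of those that have a $\xi$-stable lattice and are supported where the invariants in $(*)$ vanish.

We'll use the following foundational facts.

- The **reduction functor** $\mathfrak r$, given by microlocalizing, restricting to the semistable locus and descending, is $t$-exact. The classical limit of $\mathfrak rM$ is the descent of $\operatorname{gr}M$. Every $\mathcal D$-module is the reduction of a finitely generated module. See [KR, §2] and [BPW, §5].
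- Twisting by a quantized line bundle preserves $\mathcal O_g$. The conically invariant sections of an object of $\mathcal O_g$ lie in $\mathcal O_a$, so they satisfy the conditions on $\xi$ in Definition 3.4. See [BLPW, §3].

In particular, $\mathfrak r$ kills $\det$-unstable modules. Also $\mathfrak rP_U$ quantizes the vector bundle associated to $U$, since $\mu$ is a submersion on the semistable locus. It follows that for fixed $U$ and coherent $N$,
$$\operatorname{Ext}^\bullet(P_{U\otimes\det^n},N)\xrightarrow{\ \sim\ }\operatorname{Ext}^\bullet(\mathfrak rP_{U\otimes\det^n},\mathfrak rN)\qquad(n\gg0).\tag{4.1}$$
Indeed, we may assume that $N$ is a module. The associated graded map then compares $(\operatorname{gr}N)_{U\otimes\det^n}$ with the cohomology of the $n$th twist of the corresponding coherent sheaf on $\mathfrak M$. It is an isomorphism for $n\gg0$ by Serre's theorem, and the filtrations are complete.

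**Lemma 4.1.** *The objects of $\mathcal O_g$ are exactly the reductions of objects of $p\mathcal O$.*

*Proof.* An object of $p\mathcal O$ has a $\xi$-stable good filtration and satisfies $(*)$, so its reduction lies in $\mathcal O_g$.

Conversely, let $\mathfrak rM\in\mathcal O_g$ and take $n\gg0$. By (4.1), $M_{\det^n}$ is the space of sections of the $n$th twist of $\mathfrak rM$, so it lies in $\mathcal O_a$. This twist is globally generated, so we may replace $M$ by the submodule generated by $M_{\det^n}$. Now $\xi$ is locally finite on $M$. For a good filtration generated by a finite dimensional $\xi$-stable subspace of $M_{\det^n}$, the invariants in $(*)$ act nilpotently on the generators of $\operatorname{gr}M$. Thus $M\in p\mathcal O$. ∎

**Lemma 4.2.** *Let $N$ be coherent, with $\operatorname{Res}_\varpi N=0$ whenever $\langle\det,\varpi\rangle>0$. Then $\operatorname{Ext}^\bullet(M,N)\to\operatorname{Ext}^\bullet(\mathfrak rM,\mathfrak rN)$ is an isomorphism for every coherent $M$.*

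*Proof.* Let $\Sigma$ be the set of $U$ such that this fails for $M=P_U$. It is $\det$-unstable by (4.1). If it is non-empty, consider the triangle of Proposition 2.5. The assertion holds for $P'$ by the definition of $\Sigma$. It holds for $\operatorname{Ind}_\varpi J$ because both sides vanish, by adjunction and (2.2). So it holds for $P_U$, a contradiction.

For general $M$, we can repeatedly kill the top cohomology by maps from finite sums of shifts of the $P_U$. This approximates $M$ by an object for which the assertion holds, with an error in arbitrarily negative degrees. Since $\mathfrak r$ is $t$-exact, the result follows. ∎

### 4.2. Weighted KLR algebras

Let $L$ be the sum of the $L_\gamma$ over a finite set of generic loadings meeting every isotopy class. Let $\tilde T=\tilde T_{\mathbf v}$ be the reduced weighted KLR algebra on this set, with edge polynomials $u-v$. It is spanned by diagrams of dotted strands joining two loadings, in which ghosts follow their strands and red lines stay vertical. Each loading $\mathbf l$ has an idempotent $e_{\mathbf l}$. Isotopic loadings give isomorphic idempotents, and we identify them. Reflection of diagrams is an anti-automorphism.

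The **steadied quotient** $T=T^\vartheta$ is $\tilde T/I$, where the ideal $I$ is generated by the idempotents of unsteady loadings.

We need two results of [WebW].

- *The convolution description* [WebW, Th. 4.5]. The dg-algebra $R\!\operatorname{End}(L)$ is quasi-isomorphic to $\tilde T$ with zero differential. Its cohomology is pure, since the Steinberg variety is paved by affine bundles over the flag variety.
- *The basis theorem* [WebW, §2.2]. For each label-preserving bijection between two loadings, choose a diagram realizing it in which no two lines cross twice. These diagrams form a basis of the corresponding piece of the algebra over the polynomials in the dots. The same holds for the unframed algebras $W_{\mathbf u}$.

By the first result and Theorem 3.5(1), the functor $R\!\operatorname{Hom}(L,-)$ is a quasi-equivalence
$$D_{p\mathcal O}\cong\operatorname{perf}(\tilde T).\tag{4.2}$$
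By the second, $\tilde T$ is free of finite rank over the central subring $H_G^\bullet$ of symmetric polynomials in the dots. This is a polynomial ring in $r=\sum_i v_i$ variables.

For $1\le j\le r$, placing an unframed diagram far to the left of a framed one gives a non-unital map
$$\tilde T_j:=\bigoplus_{|\mathbf u|=j}W_{\mathbf u}\otimes\tilde T_{\mathbf v-\mathbf u}\longrightarrow\tilde T.$$
Let $e_j$ be the image of the identity. For a $\tilde T$-module $Y$, set
$$\Phi_jY=\tilde Te_j\otimes_{\tilde T_j}e_jY.$$
Multiplication gives a natural map $\Phi_jY\to Y$.

**Lemma 4.3.** *The functor $\Phi_j$ is exact, and sends finitely generated graded projectives to summands of finite sums of shifts of $\tilde Te_j$. If $e_kY=0$ for all $k>j$, then the kernel and cokernel of $\Phi_jY\to Y$ are killed by $e_k$ for all $k\ge j$.*

*Proof.* Let $S$ be a set of $j$ points of a loading $\mathbf l$. Let $\mathbf l_S$ be the result of sliding $S$ rigidly far to the left, and let $\psi_S$ be the diagram that slides it back.

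Any bijection from a $j$-split loading to $\mathbf l$ is realized by a diagram in $\tilde T_j$ followed by a unique $\psi_S$. Two lines in the same group can cross only in the first stage, and two lines in different groups only in the second, at most once. So the basis theorem gives
$$e_{\mathbf l}\tilde Te_j\cong\bigoplus_S\psi_S\cdot e_{\mathbf l_S}\tilde T_j.$$
Thus $\tilde Te_j$ is a finitely generated projective right $\tilde T_j$-module. By reflection, the same holds for $e_j\tilde T$ on the left. This proves the first sentence. It also shows that
$$e_{\mathbf l}\Phi_jY\cong\bigoplus_Se_{\mathbf l_S}Y,$$
with the map to $e_{\mathbf l}Y$ given by the $\psi_S$.

Now let $\mathbf l$ be $k$-split with $k\ge j$, and let $S_0$ be its left part. The loading $\mathbf l_S$ is $|S\cup S_0|$-split. So the summand for $S$ vanishes unless $k=j$ and $S=S_0$, in which case $\psi_S$ is an isotopy. Thus $e_{\mathbf l}\Phi_jY\to e_{\mathbf l}Y$ is an isomorphism for $k=j$, and both sides vanish for $k>j$. ∎

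Starting from $C^{(r+1)}=\tilde T$, define complexes of graded modules
$$C^{(j)}=\operatorname{Cone}\big(\Phi_jC^{(j+1)}\to C^{(j+1)}\big),\qquad j=r,\dots,1.$$
By Lemma 4.3 and the long exact sequence, the homology of $C^{(j)}$ is killed by $e_k$ for all $k\geq j$. So $C=C^{(1)}$ has the form
$$0\to C_r\to\cdots\to C_1\to C_0=\tilde T,$$
where

- for $k>0$, the term $C_k$ is a summand of a finite sum of shifts of projectives $\tilde Te_{\mathbf l}$ with $\mathbf l$ unsteady;
- the homology of $C$ is killed by $I$.

The first property shows that the image of $C_1$ lies in $I$, and the second that it contains $I$. Hence $H_0(C)=T$.

### 4.3. The steadied quotient

**Theorem 4.4.** *The complex $C$ is a projective resolution of $T$. The composite*
$$\operatorname{perf}(T)\longrightarrow\operatorname{perf}(\tilde T)\cong D_{p\mathcal O}\xrightarrow{\ \mathfrak r\ }D_{\mathcal O_g},$$
*whose first arrow is inflation, is a quasi-equivalence. The map $\operatorname{Ext}^\bullet(L,L)\to\operatorname{Ext}^\bullet(\mathfrak rL,\mathfrak rL)$ is the quotient map $\tilde T\to T$.*

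*Proof.* Under (4.2), the total complex of $C$ corresponds to an object $\bar L$ with a map $L\to\bar L$. The cone of this map is built from summands of unsteady $L_\gamma$, so $\mathfrak rL\cong\mathfrak r\bar L$.

Since $I$ kills the homology of $C$, we have $\operatorname{Ext}^\bullet(L_\gamma,\bar L)=0$ for unsteady $\gamma$. If $\langle\det,\varpi\rangle>0$, Theorem 3.5(2) now shows that the counit $\operatorname{Ind}_\varpi\operatorname{Res}_\varpi\bar L\to\bar L$ is zero. By adjunction, $\operatorname{Res}_\varpi\bar L=0$. So Lemma 4.2 applies, and gives
$$\bigoplus_kH_k(C)[k]\cong\operatorname{Ext}^\bullet(L,\bar L)\cong\operatorname{Ext}^\bullet(\mathfrak rL,\mathfrak rL).\tag{4.3}$$

The right side vanishes in large degrees, since $\mathfrak M$ is a smooth variety. Each $H_k(C)$ is thus a finitely generated graded $H_G^\bullet$-module which is bounded above, so it is finite dimensional.

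We now use the acyclicity lemma of Peskine and Szpiro [PS, Lemme 1.8]: *if a complex $0\to C_r\to\dots\to C_0$ of finite free graded modules over a polynomial ring in $r$ variables has finite dimensional homology, then it has homology only in degree zero.* This shows that $C$ resolves $T$, and (4.3) then proves the last assertion.

Since $\operatorname{Hom}_{\tilde T}(C_k,T)=0$ for $k>0$, we have $R\!\operatorname{Hom}_{\tilde T}(T,T)\cong T$. Inflation is therefore fully faithful, with image the thick subcategory generated by $\bar L$. The functor $\mathfrak r$ is fully faithful on this subcategory by Lemma 4.2. Finally, the image of the composite contains all summands of $\mathfrak rL$. These generate $D_{\mathcal O_g}$, by Theorem 3.5(1) and Lemma 4.1. ∎

This proves Theorem A, apart from its last sentence.

## 5. Gradings and special cases

### 5.1. Linear complexes

*Proof of Theorem A′.* Let $\mathring T$ be the Ext algebra of the sum of the simple objects of $\mathcal O_g$. It is non-negatively graded, with semi-simple degree zero part. Since $\mathfrak rL$ is a sum of shifts of simples in which each one occurs, $\mathring T$ is graded Morita equivalent to $T$. By Theorem 4.4, $\mathcal O_g$ is the extension closure of the summands of $\mathring T$ in $\operatorname{perf}(\mathring T)$.

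By [Sch, Th. 2], this extension closure is equivalent to the category of dg-modules filtered by unshifted summands of $\mathring T$, with ordinary dg-module maps. Such a module is $\mathring T\otimes_{\mathring T_0}X$, with differential given by a nilpotent map $X\to\mathring T_1\otimes_{\mathring T_0}X$. The equation $d^2=0$ gives exactly the relations of the quadratic dual $\mathring T^!$. Thus
$$\mathcal O_g\cong\{\text{finite dimensional nilpotent }\mathring T^!\text{-modules}\}.\tag{5.1}$$
Graded $\mathring T^!$-modules are the same as linear complexes of projective $\mathring T$-modules [MOS]. So linear complexes form a graded lift of $\mathcal O_g$, whose simples are the indecomposable projectives.

It remains to compare this with the lift in [Web], which grades the endomorphism ring of the projectives by Hodge weights. The generators of that ring are dual to the groups $\operatorname{Ext}^1$ between simples. By Theorem 4.4, these groups are quotients of the corresponding groups in $p\mathcal O$, which are pure. So the ring is generated in degree one over its semi-simple degree zero part, as is $\mathring T^!$. Both are therefore isomorphic, as graded rings, to the associated graded for the radical filtration, and the two lifts agree. ∎

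### 5.2. Tensor product actions

In Case 1, ghosts coincide with their points. A loading is therefore unsteady exactly when it has a point to the left of all red points, and $T$ is a weight space of $T^{\underline{\boldsymbol\lambda}}$ [WebW, Th. A].

Theorem A′ identifies the graded Grothendieck group of $\mathcal O_g$, summed over $\mathbf v$, with that of projective $T^{\underline{\boldsymbol\lambda}}$-modules. This is the integral form of $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_\ell}$ [WebK]. The simples of $\mathcal O_g$ go to the indecomposable projectives, which give the canonical basis [WebCB, Th. A].

### 5.3. Affine type A

In Case 2, assume as in [Web, §5.2] that the framing weights are generic. The Grothendieck group of projective modules is now a higher level $q$-Fock space, and the indecomposables give its canonical basis [WebR, Th. B].

By [WebR, Th. C], the algebra $\mathring T$ is Koszul, and $\mathring T^!$ is Morita equivalent to the Fock space algebra for the rank-level dual data. That algebra is finite dimensional, and its modules form a block of category $\mathcal O$ for a cyclotomic Cherednik algebra [WebR, Th. A]. So (5.1) identifies $\mathcal O_g$ with this block, which completes the proof of Theorem A. ∎
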